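\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\L{{\mathcal L}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\begin{document}

\begin{center}
{\Large\bf Linear independence of bilinear semiclassical\\[4pt]
functionals via the Cauchy transform}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}
\hrule
\begin{center}{\bf Abstract}\end{center}
We give a short proof of Bertola's theorem that the double contour
integrals representing bilinear semiclassical moment functionals are
linearly independent. A linear relation produces a Cauchy transform
which solves the same first order equation as the weight. In each
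region cut out by the contours the weight is too large or too singular
to be such a transform. Hence the transform vanishes, and so do its
jumps, which give the coefficients of the relation. The proof covers
poles, branch points, essential singularities and hard edges, as well
as the quadratic case in which the integrals have to be continued
analytically.\\[6pt]
Keywords: semiclassical functionals, Laplace integrals, Cauchy transform\\
\hrule

\section{Introduction}
A weight $W$ is called semiclassical if it solves an equation
\begin{equation}
(BW)'+AW=0 \label{pearson}
\end{equation}
with polynomial coefficients $A,B$. Integrating polynomials against
$W$ along suitable complex contours gives the semiclassical moment
functionals of the theory of orthogonal polynomials \cite{IMR,MR}.
The two-matrix model leads to a pair of such weights, coupled by
$\e^{xy}$, and to functionals with generating functions
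\begin{equation}
F_{ij}(z,w)=\int_{\Gamma^{(x)}_i}\!\d x\int_{\Gamma^{(y)}_j}\!\d y\;
W_1(x)W_2(y)\,\e^{xy+xz+yw}. \label{gen}
\end{equation}
The main result of Bertola's paper \cite[Theorem 3.1]{B1} is that these
functions are linearly independent. Together with a count of
dimensions, it gives an integral representation of all bilinear
semiclassical functionals with the given data. It is also an input to
Eynard's description of the solutions of the two-matrix loop equations
\cite{E}.

The proof in \cite{B1} starts with a brief reduction to one variable,
which we keep. The work lies in the one-variable statement, for which
\cite{B1} corrects and completes an argument of Miller and Shapiro
\cite{MS}. The polynomial part of the potential is deformed to a
monomial, and some of the contours are eliminated by steepest descent
asymptotics. The others are treated by a Laplace transform, a M\"obius
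map, Mergelyan's theorem and a removability theorem from \cite{MS}.

Other approaches to the one-variable problem are known. That of
Marcell\'an and Rocha \cite{MR} uses different contours, on which some
integrals need regularization. Steinmetz \cite{St} treats the contours
joining sectors at infinity by computing Phragm\'en--Lindel\"of
indicators. One can also argue by duality. In \cite[Section 3]{B2} a
second system of contours is built for the adjoint differential
equation, and the bilinear concomitant is identified with the
intersection pairing of the two systems. More generally, Bloch and
Esnault \cite{BE} prove that the period pairing of an irregular
connection on a curve is perfect.

Our proof needs no asymptotic evaluation of integrals, no approximation
theorem and no duality. It consists of one integration by parts, the
trivial bound for a Cauchy integral, Euler's formula for a planar
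graph, and the Sokhotski--Plemelj jump formula. The integration by
parts is classical. It gives the first order equation for the Cauchy
transform of a semiclassical weight, which goes back to Laguerre and
Shohat \cite{La,Sh}; Magnus \cite[Section 2]{Ma} derives this equation
and uses it to recover a weight as a jump. Cauchy transforms on the
present contours also appear, together with the dual contours, in
\cite{BCG}. What we add is the observation that the {\em homogeneous}
equation forces the transform to vanish region by region, and that this
is enough for the theorem.

Section \ref{defs} contains the definitions and the recurrence for the
moments. In Section \ref{rep} we describe the contours, state the
theorem and prove it. The step that replaces the analysis of
\cite{MS,B1} is Proposition \ref{one}.

\section{Definitions and first properties}\label{defs}
We regard a bilinear functional as a linear map $\L:\C[x,y]\to\C$, with
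moments $\mu_{nm}=\L(x^ny^m)$, $n,m\in\N=\{0,1,\dots\}$. Fix nonzero
polynomials $A_1(x),B_1(x),A_2(y),B_2(y)$.
\begin{definition}
The functional $\L$ is semiclassical with coupling $\rho\in\C$ if, for
all $P\in\C[x,y]$,
\begin{equation}
\begin{aligned}
\L(A_1P-B_1\partial_xP)&=\rho\,\L(yB_1P),\\
\L(A_2P-B_2\partial_yP)&=\rho\,\L(xB_2P).
\end{aligned}\label{semi}
\end{equation}
For $\rho=1$ it is simply called semiclassical.
\end{definition}
For $k=1,2$ put $s_k=\deg A_k$ and $d_k=\deg A_k-\deg B_k$. Let
$\kappa_k$ be the coefficient of degree $s_k-1$ in $B_k$ divided by the
leading coefficient of $A_k$. Throughout the paper we make
{\bf Assumption ($\mathcal A$)} of \cite{B1}:
\[
d_1\geq1,\qquad d_2\geq1,\qquad \kappa_1\kappa_2\neq1 .
\]
The last condition is automatic unless $d_1=d_2=1$. The set
$\Omega=\{\rho\in\C:\rho^2\kappa_1\kappa_2\neq1\}$ is connected and
contains $0$ and $1$.

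The following proposition plays no part in the independence argument.
We use it only to define the functionals when the integrals
(\ref{gen}) diverge, and to see that they span.
\begin{proposition}\label{rec}
There are row vectors $r_{nm}(\rho)$, holomorphic on $\Omega$, such
that every solution of (\ref{semi}) with $\rho\in\Omega$ satisfies
\[
\mu_{nm}=r_{nm}(\rho)\,\vec\mu,\qquad
\vec\mu:=(\mu_{ab})_{0\leq a<s_1,\ 0\leq b<s_2}.
\]
In particular the solutions form a space of dimension at most $s_1s_2$.
\end{proposition}
{\bf Proof.} We use induction on $n+m$, and write $\equiv$ for equality
up to moments of lower total degree with coefficients holomorphic on
$\Omega$. Taking monomials for $P$ in (\ref{semi}) gives
\[
\mu_{nm}\equiv\rho\kappa_1\,\mu_{n-1,m+1}\quad(n\geq s_1),\qquad
\mu_{nm}\equiv\rho\kappa_2\,\mu_{n+1,m-1}\quad(m\geq s_2).
\]
If $\mu_{nm}$ is not an entry of $\vec\mu$, we may assume by symmetry
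that $n\geq s_1$. Iterating the first relation reduces $\mu_{nm}$ to a
multiple of $\mu_{s_1-1,q}$, where $q=n+m-s_1+1$. If $q<s_2$ this is an
entry of $\vec\mu$. Otherwise the second relation followed by the first
gives $\mu_{s_1-1,q}\equiv\rho^2\kappa_1\kappa_2\,\mu_{s_1-1,q}$, so
$\mu_{s_1-1,q}\equiv0$. Q.E.D.

\section{The integral representation}\label{rep}
Let $(A,B)$ be either of the two pairs; we drop the index $k$ while
only one variable is involved. Let $X_1,\dots,X_p$ be the distinct
zeroes of $B$, and let $X_0=\infty$. Away from these points, the local
solutions of (\ref{pearson}) are the constant multiples of the nowhere
vanishing weight
\[
W=\e^{-V},\qquad V'=\frac{A+B'}{B}.
\]
In the local coordinate $u=x-X_j$ (or $u=1/x$ if $j=0$) we have
\[
W=u^{\lambda_j}\e^{-R_j(u)},
\]
where $R_j$ has a pole of order $g_j\geq0$ at $u=0$, and $g_0=d+1$.

If $g_j=0$, then $W$ is holomorphic at $X_j$ when $\lambda_j\in\N$. When
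$g_j=0$ and $\lambda_j\notin\N$ we call $X_j$ a {\em pole or branch
point}.

If $g_j>0$, let $v_ju^{-g_j}$ be the leading term of $R_j$. It is
negative on $g_j$ rays, whose portions sufficiently close to $X_j$ we
call {\em ridges}. The ridges alternate with the $g_j$ {\em decay
sectors} $|\arg(v_ju^{-g_j})|<\frac\pi2-\epsilon$, where $\epsilon>0$
is small and fixed. For some $c>0$, any branch of $W$ satisfies, for
small $u$,
\begin{equation}
|W|\geq\e^{c|u|^{-g_j}}\ \hbox{ on a ridge},\qquad
|W|\leq\e^{-c|u|^{-g_j}}\ \hbox{ in a decay sector}. \label{growth}
\end{equation}
By an {\em obstacle} we mean a ridge, or a pole or branch point.

\subsection{The contours and the functionals}
We use the contours of \cite{MS,B1}. They are simple, oriented and
piecewise smooth, and they meet neither each other nor the $X_j$ except
at their end points. They approach an $X_j$ with $g_j>0$ only within
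decay sectors, and their length in $|x|\leq r$ is $O(r)$ as
$r\to\infty$. A continuous branch of $W$ is fixed along each of them.
The list is as follows.
\begin{enumerate}
\item For each pole or branch point, a loop which comes from $\infty$
and returns there in the same sector, enclosing that point and no other
obstacle.
\item For each ridge at a finite $X_j$, a loop based at $X_j$ which
leaves on one side of the ridge and returns on the other, enclosing
that ridge and no other obstacle.
\item For all but one of the $d+1$ ridges at $\infty$, a loop based at
$\infty$ which joins the two sectors adjacent to that ridge. It
separates that ridge from the other ridges at $\infty$.
\item For each finite $X_j$ not covered by 1, an arc from $X_j$ to
$\infty$.
\end{enumerate}
We denote them by $\Gamma_1,\dots,\Gamma_N$, where
$N=d+\sum_{j=1}^p(g_j+1)$. Let $\Sigma$ be their union in the Riemann
sphere, end points included. The next lemma extends Property ($\wp$) of
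\cite{B1} from the interiors of loops to all the regions.
\begin{lemma}\label{faces}
Every connected component of $\C\setminus\Sigma$ contains an obstacle.
\end{lemma}
{\bf Proof.} The point $\infty$ and the arcs of type 4 form a tree, and
each loop is attached at a vertex of this tree. If there are $\ell$
loops, Euler's formula gives $\ell+1$ components. There are also
$\ell+1$ obstacles, each connected and disjoint from $\Sigma$. Any two
of them are separated by a loop: of type 3 if both are ridges at
$\infty$, and of type 1 or 2 otherwise. So each component contains
exactly one. Q.E.D.\par\medskip

We return to two variables and set
\begin{equation}
\L^\rho_{ij}(P):=\int_{\Gamma^{(x)}_i}\!\d x\int_{\Gamma^{(y)}_j}\!\d y\;
W_1(x)W_2(y)\,\e^{\rho xy}P(x,y). \label{Lrho}
\end{equation}
Let $D$ be the set of $\rho$ for which, with some $C,c>0$,
\[
|W_1(x)W_2(y)\e^{\rho xy}|\leq C\e^{-c(|x|^2+|y|^2)}
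\]
on all products of contours. This set is open and convex. By
(\ref{growth}) it contains $0$, and it is all of $\C$ unless
$d_1=d_2=1$. For $\rho\in D$, integration by parts shows that
$\L^\rho_{ij}$ satisfies (\ref{semi}); there are no boundary terms,
because $B_kW_k$ vanishes at the finite end points. Moreover
(\ref{Lrho}) is holomorphic on $D$, and
\begin{equation}
\partial_\rho\L^\rho_{ij}(P)=\L^\rho_{ij}(xyP). \label{flow}
\end{equation}

The {\em fundamental functionals} are $\L_{ij}:=\L^1_{ij}$. If
$1\in D$, their moments are the derivatives at the origin of the entire
functions (\ref{gen}).

If $1\notin D$, we fix a path from $0$ to $1$ in $\Omega$, define
$\L^1_{ij}$ by analytic continuation along it, and let $F_{ij}$ denote
the series $\sum\L_{ij}(x^ny^m)z^nw^m/(n!\,m!)$. The continuation
exists. Indeed, by (\ref{flow}) and Proposition \ref{rec}, near
$\rho=0$ the vector $\vec\mu$ of $\L_{ij}^\rho$ solves the linear system
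$\partial_\rho\mu_{ab}=r_{a+1,b+1}(\rho)\,\vec\mu$, whose coefficients
are holomorphic on $\Omega$. Thus $\vec\mu$, and with it every moment,
continues along the path, and (\ref{semi}) and (\ref{flow}) persist.

\begin{theorem}\label{main}
The $N_1N_2$ semiclassical functionals $\L_{ij}$ are linearly
independent. Equivalently, so are their generating functions $F_{ij}$.
\end{theorem}
{\bf Reduction to one variable.} This step follows \cite{B1}. Let
$\L^\rho=\sum C_{ij}\L^\rho_{ij}$ and suppose that $\L^1=0$. By
(\ref{flow}), the $k$-th derivative of $\L^\rho(P)$ at $\rho=1$ is
$\L^1((xy)^kP)=0$ for every $k$. Hence $\L^\rho(P)$ vanishes
identically. At $\rho=0$ this says that
\[
\sum_i\bigg(\sum_jC_{ij}\int_{\Gamma^{(y)}_j}y^mW_2\,\d y\bigg)
\int_{\Gamma^{(x)}_i}x^nW_1\,\d x=0\qquad(n,m\in\N).
\]
Proposition \ref{one} below, applied in $x$, shows that the bracket
vanishes for all $i$ and $m$. Applied in $y$, it then gives $C_{ij}=0$.

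\subsection{Linear independence in one variable}
\begin{proposition}\label{one}
If $\sum_ic_i\int_{\Gamma_i}x^nW\,\d x=0$ for $0\leq n<\deg A$, then
all the constants $c_i$ are zero.
\end{proposition}
{\bf Proof.} Write
$\langle f\rangle=\sum_ic_i\int_{\Gamma_i}f(x)W(x)\,\d x$. Since $W$ is
absolutely integrable on the contours, the Cauchy transform
\begin{equation}
G(t):=\Big\langle\frac1{x-t}\Big\rangle
\quad\hbox{satisfies}\quad
|G(t)|\leq\frac{C}{{\rm dist}(t,\Sigma)} \label{bound}
\end{equation}
and is holomorphic on $\C\setminus\Sigma$.

\smallskip\noindent
{\em The transform solves (\ref{pearson}).} The function
$B(x)W(x)/(x-t)$ tends to zero at both ends of each contour.
Integrating its $x$-derivative and using (\ref{pearson}), we get
\[
0=\Big\langle\frac{A(x)}{x-t}+\frac{B(x)}{(x-t)^2}\Big\rangle .
\]
On the other hand, differentiation under the integral gives
\[
(BG)'(t)+A(t)G(t)=
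\Big\langle\frac{A(t)+B'(t)}{x-t}+\frac{B(t)}{(x-t)^2}\Big\rangle .
\]
Subtracting, we find
\[
(BG)'+AG=-\Big\langle\frac{A(x)-A(t)}{x-t}
+\frac{B(x)-B(t)-B'(t)(x-t)}{(x-t)^2}\Big\rangle=0,
\]
because the expression in brackets is a polynomial in $x$ of degree
less than $\deg A$. So, away from the zeroes of $B$, the function $G$
is locally a constant multiple of $W$.

\smallskip\noindent
{\em The transform vanishes.} Let $U$ be a component of
$\C\setminus\Sigma$. By Lemma \ref{faces} it contains an obstacle. If
this is a pole or branch point, then $G$ is holomorphic there and $W$
is not, so the constant is zero. If it is a ridge, then $G=O(1/|u|)$
along it by (\ref{bound}), since near $X_j$ the contours stay in the
decay sectors. But $W$ grows exponentially along the ridge by
(\ref{growth}), so again the constant is zero. In both cases $G=0$ on
$U$ by the identity theorem.

\smallskip\noindent
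{\em The coefficients vanish.} By the Sokhotski--Plemelj formula, the
limits of $G$ from the two sides of $\Gamma_i$ at a smooth interior
point $x$ differ by $2\pi{\rm i}\,c_iW(x)$. Both limits are zero and
$W(x)\neq0$, so $c_i=0$. Q.E.D.\par\medskip

This completes the proof of Theorem \ref{main}.

\begin{remark}\rm
When $d_1=d_2=1$ we have $V_1=\frac\delta2x^2+\dots$ and
$V_2=\frac\sigma2y^2+\dots$ at infinity, and \cite{B1} proposes to
define the divergent integrals by continuation in $\delta,\sigma$
rather than in $\rho$. The theorem holds for that definition too. The
derivatives in $\delta$ and $\sigma$ multiply $P$ by $-x^2/2$ and
$-y^2/2$. Just as with (\ref{flow}), a linear relation therefore
propagates back to the values of $\delta,\sigma$ for which $1\in D$,
where we have shown that it is trivial.
\end{remark}

We have made no hypothesis on the common zeroes of $A_k$ and $B_k$. One
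is needed only to have enough contours. It is Assumption
($\mathcal B$) of \cite{B1}, which we take in the form given in
\cite[Section 2]{B2}.
\begin{coroll}
Suppose that every common zero of $A_k$ and $B_k$ is a simple zero of
$B_k$, for $k=1,2$. Then the semiclassical functionals form a space of
dimension $s_1s_2$, and the $\L_{ij}$ are a basis of it.
\end{coroll}
{\bf Proof.} At a simple zero of $B$ we have $g_j=0$. At a multiple
zero $A+B'$ does not vanish, so $g_j+1$ is again the multiplicity.
Hence $N_k=d_k+\deg B_k=s_k$. Theorem \ref{main} gives $s_1s_2$
independent functionals, and by Proposition \ref{rec} there cannot be
more. Q.E.D.

\section{Conclusion}
The proof of Proposition \ref{one} uses little about the shape of the
contours. It needs only that $W$ is integrable along them, that $BW$
vanishes at their ends, and that each complementary region contains an
obstacle. The last condition is also what distinguishes independent
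systems from dependent ones in the simplest example. For a polynomial
potential, adding the omitted $(d+1)$-th loop of type 3 creates a
central region with no obstacle. There $G$ can be a nonzero multiple of
$W$, and indeed the $d+1$ integrals, coherently oriented, sum to zero
by Cauchy's theorem.

\end{document}
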